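\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Sig}{\hat{\Sigma}}
\newcommand{\SL}{SL(2,\mathbb R)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Continuity of Lyapunov exponents by optional stopping]{Continuity of Lyapunov exponents for non-uniformly fiber-bunched cocycles by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freijo and Marin on the continuity of Lyapunov exponents for non-uniformly fiber-bunched $\SL$ cocycles with a uniform stable holonomy. One application of the optional stopping theorem takes the place of the invariance principle, the case analysis and the energy method.
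\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents measure the exponential growth of products of matrices along the orbits of a dynamical system. Their existence was established by Furstenberg and Kesten \cite{FKe} and by Oseledets \cite{O}. Their dependence on the matrices is delicate, already for cocycles with values in $\SL$.

Uniform convergence of the cocycles is not enough for continuity. By the Ma\~n\'e--Bochi theorem \cite{B}, over an aperiodic ergodic homeomorphism, every continuous cocycle that is not uniformly hyperbolic is a uniform limit of cocycles with zero exponents. Bocker and Viana \cite{BV} found discontinuities in the H\"older topology as well.

In the positive direction, continuity holds for independent products \cite{BV} and for Markov products \cite{MV} of $2\times2$ matrices. Backes, Brown and Butler \cite{BBB} extended this to cocycles over sub-shifts of finite type whose stable and unstable holonomies converge along with them. Motivated by his work with Yang \cite{VY}, Viana \cite{SV} conjectured that one of the two holonomies suffices. Freijo and Marin \cite{FM} proved this for H\"older cocycles whose exponent is small compared with the expansion of the base. In their theorem the measure is ergodic, with full support and local product structure; the definitions are in Section 2.

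\begin{theoA}[Freijo--Marin]
Suppose that $\hat A_k\to\hat A$ in the H\"older topology, and that these cocycles have uniform stable holonomies $H^{s,k}$ and $H^s$ with $H^{s,k}\to H^s$ uniformly. If $\hat A$ is non-uniformly fiber-bunched, then $\lambda_+(\hat A_k)\to\lambda_+(\hat A)$.
\end{theoA}

The proof in \cite{FM} uses the invariance principle for non-uniform holonomies and a limit theorem for $su$-states, and then splits into two cases. One rests on Kalinin's theorem on periodic data \cite{K}. The other is reduced, after a study of atoms, to Section 7 of \cite{BBB}, which runs the energy method of Avila, Eskin and Viana. That method, based on couplings and Margulis functions, also underlies the more recent work \cite{AEV,BSTV}.

The proof given here needs none of these tools. It relies on the classical ergodic theorems and on optional stopping for bounded martingales. The idea is as follows. If the exponent drops in the limit, then certain invariant measures $m^k$ of the projective cocycles converge to a measure that gives mass $b>0$ to the stable direction $\xi$ of the limit cocycle. Take a small arc around $\xi$ and pull it back by the $k$-th cocycle along a random past. Its $m^k$-mass is a martingale with initial value close to $b$. The arc must eventually leave a fixed neighborhood of $\xi$, for otherwise the exponent would not have dropped. When it first does so it is, with high probability, very short. It then lies in a small annulus around $\xi$, which has almost no mass. This contradicts the conservation of the mean.

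The preparatory steps also give the second theorem of \cite{FM}, in which the perturbations need not have uniform holonomies.

\begin{theoB}[Freijo--Marin]
Over a Bernoulli shift, every locally constant, irreducible, non-uniformly fiber-bunched cocycle is a continuity point of $\lambda_+$ in the H\"older topology.
\end{theoB}

Several ingredients are adapted from earlier work, although we prove them in full. The study of limits of invariant measures on projective space goes back to Furstenberg and Kifer \cite{FKi}. Lemma \ref{holonomy} is a form of Viana's construction of non-uniform holonomies \cite{V}. Proposition \ref{compact} is a finite-time version of the continuity of disintegrations found by Bonatti and Viana \cite{BoV} and made uniform in \cite{BBB,FM}. The reduction to a one-sided shift comes from \cite{BGV}. Continuity of the Oseledets directions at a discontinuity point was obtained, by other means, in \cite{AV,FM}, and the maximum principle for atoms appears in \cite{BoV}. The martingale is Furstenberg's \cite{F}; it was applied to arcs of the circle by Antonov, whose argument is recalled in \cite{GGKV}. Comparing the mass near a repelling direction with the mass around it is a theme of the earlier proofs, from \cite{BV} on. What we believe to be new is the stopping argument of Section 6, which makes this comparison without couplings and regardless of whether the measures have atoms.

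\section{Preliminaries and statements}

Let $\hat f\colon\Sig\to\Sig$ be a two-sided sub-shift of finite type, given by a transition matrix with no zero row or column. Fix $\rho\in(0,1)$, put $\sigma=1/\rho$, and let $d(\hat x,\hat y)=\rho^N$ with $N=\min\{|n|:x_n\ne y_n\}$.

Let $\Sigma$ and $\Sigma^s$ be the spaces of admissible sequences indexed by $n\ge0$ and by $n\le0$, with projections $P^u\colon\Sig\to\Sigma$ and $P^s\colon\Sig\to\Sigma^s$. The fibers of $P^u$ are the local stable sets $W^s_{loc}$, and those of $P^s$ are the local unstable sets $W^u_{loc}$. We write $\hat x=(w,x)$, where $w=P^s(\hat x)$ and $x=P^u(\hat x)$, so that $w_0=x_0$. The shift on $\Sigma$ is denoted by $f$.

\begin{defn}
Let $\hat\mu$ be an $\hat f$-invariant probability, $\mu=P^u_*\hat\mu$ and $\mu^s=P^s_*\hat\mu$. We say that $\hat\mu$ has \emph{local product structure} if $d\hat\mu=\psi(w,x)\,d\mu^s(w)\,d\mu(x)$ on $\Sig=\{w_0=x_0\}$ for some continuous $\psi\colon\Sig\to(0,\infty)$.
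\end{defn}

Throughout, $\hat\mu$ is ergodic and has full support and local product structure. In particular, any two symbols are joined by an admissible word, so the iterated preimages under $f$ of any point are dense in $\Sigma$. Also, continuous maps on $\Sigma$ that agree $\mu$-almost everywhere agree everywhere.

The measures $d\hat\mu_x=\psi(w,x)\,d\mu^s(w)$ on $(P^u)^{-1}(x)$ disintegrate $\hat\mu$ and depend continuously on $x$. Hence all of them are probabilities. Define
$$x^{(n)}=P^u(\hat f^{-n}\hat x)\quad(n\ge0),\qquad g(y)=\hat\mu_{f(y)}(\{\hat x:x_{-1}=y_0\})\quad(y\in\Sigma).$$
The function $g$ is continuous and positive, and $\sum_{y\in f^{-1}(x)}g(y)=1$ for every $x$. Since $f(x^{(n+1)})=x^{(n)}$, the $\sigma$-algebras $\mathcal F_n$ generated by the maps $\hat x\mapsto x^{(n)}$ increase with $n$. For bounded measurable $\varphi\colon\Sigma\to\R$,
\begin{equation}\label{markov}
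\mathbb E_{\hat\mu}\big[\varphi(x^{(n+1)})\,\big|\,\mathcal F_n\big]=\sum_{y\in f^{-1}(x^{(n)})}g(y)\varphi(y).
\end{equation}
For $n=0$ this is the definition of $g$, and the general case follows from the invariance of $\hat\mu$.

\subsection{Linear cocycles}

We measure distances in $\PP$ by the angle $\angle(u,v)\in[0,\pi/2]$, and write $\ell$ for normalized length. For $M\in\SL$ and $v\in\PP$, the number $\|Mv\|$ is computed with a unit vector in $v$. We have $\|M^{-1}\|=\|M\|$ and
\begin{equation}\label{angle}
\sin\angle(Mu,Mv)=\frac{\sin\angle(u,v)}{\|Mu\|\,\|Mv\|}.
\end{equation}
Thus the action of $M$ on $\PP$ has derivative $\|Mv\|^{-2}\le\|M\|^2$ at $v$.

A \emph{cocycle} is a continuous map $\hat A\colon\Sig\to\SL$. We put $\hat A^n(\hat x)=\hat A(\hat f^{n-1}\hat x)\cdots\hat A(\hat x)$ and, for $(\hat x,v)\in\Sig\times\PP$,
$$F_{\hat A}(\hat x,v)=(\hat f\hat x,\hat A(\hat x)v),\qquad\Phi_{\hat A}(\hat x,v)=\log\|\hat A(\hat x)v\|.$$

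Kingman's theorem states that if $T$ is ergodic and $a_n$ are integrable functions with $a_{n+j}\le a_n+a_j\circ T^n$, then $a_n/n\to\inf_j\frac1j\int a_j$ almost everywhere. Taking $T=\hat f$ and $T=\hat f^{-1}$, we get that for almost every $\hat x$
\begin{equation}\label{exponent}
\begin{aligned}
\lambda_+(\hat A):=\inf_n\frac1n\int\log\|\hat A^n\|\,d\hat\mu&=\lim_n\frac1n\log\|\hat A^n(\hat x)\|\\
&=\lim_n\frac1n\log\|\hat A^n(\hat f^{-n}\hat x)\|.
\end{aligned}
\end{equation}
So $\lambda_+$ is non-negative, and upper semi-continuous under uniform convergence. The other exponent is $-\lambda_+$. If $\hat m$ is an $F_{\hat A}$-invariant probability projecting to $\hat\mu$, then
\begin{equation}\label{integral}
\int\Phi_{\hat A}\,d\hat m=\int\frac1n\log\|\hat A^n(\hat x)v\|\,d\hat m\ \text{ for all }n,\quad\text{hence}\quad\int\Phi_{\hat A}\,d\hat m\le\lambda_+(\hat A).
\end{equation}

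The same notation applies to cocycles $A\colon\Sigma\to\SL$ over $(f,\mu)$, with $\lambda_+(A)=\lambda_+(A\circ P^u)$, and \eqref{integral} remains valid. For these we use the one-sided Oseledets theorem: if $\lambda=\lambda_+(A)>0$, there is a measurable map $E^s\colon\Sigma\to\PP$ such that, for almost every $x$, $A(x)E^s(x)=E^s(fx)$ and
\begin{equation}\label{oseledets}
\lim_n\frac1n\log\|A^n(x)v\|=\begin{cases}-\lambda&\text{if }v=E^s(x),\\ \phantom{-}\lambda&\text{otherwise.}\end{cases}
\end{equation}
Both ergodic theorems are proved in \cite{LLE}.

\begin{defn}
A \emph{uniform stable holonomy} for $\hat A$ is a continuous map $(\hat x,\hat y)\mapsto H^s_{\hat x,\hat y}\in GL(2,\R)$, defined on the pairs with $\hat y\in W^s_{loc}(\hat x)$, such that
$$H^s_{\hat x,\hat x}=\Id,\qquad H^s_{\hat y,\hat z}H^s_{\hat x,\hat y}=H^s_{\hat x,\hat z},\qquad\hat A(\hat y)H^s_{\hat x,\hat y}=H^s_{\hat f\hat x,\hat f\hat y}\hat A(\hat x).$$
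\end{defn}

Its values lie in $\SL$, because $\det H^s_{\hat x,\hat y}=\det H^s_{\hat f^n\hat x,\hat f^n\hat y}\to1$.

Fix $\alpha>0$, and let $H_\alpha(\cdot)$ denote the $\alpha$-H\"older constant of a matrix-valued map. Convergence $\hat A_k\to\hat A$ in the \emph{$\alpha$-H\"older topology} means uniform convergence together with $H_\alpha(\hat A_k-\hat A)\to0$.

\begin{defn}
An $\alpha$-H\"older cocycle $\hat A$ is \emph{non-uniformly fiber-bunched} if $2\lambda_+(\hat A)<\alpha\log\sigma$.
\end{defn}

\subsection{Statement of the theorems}

We prove Theorem A in the following form. It includes convergence in the H\"older topology, and it is the sharper version pointed out in the introduction of \cite{FM}.

\begin{theoA}
Let $\hat A_k$ and $\hat A$ be $\alpha$-H\"older cocycles with uniform stable holonomies $H^{s,k}$ and $H^s$. Suppose that $\hat A_k\to\hat A$ and $H^{s,k}\to H^s$ uniformly, that $\sup_kH_\alpha(\hat A_k)<\infty$, and that $2\lambda_+(\hat A)<\alpha\log\sigma$. Then $\lambda_+(\hat A_k)\to\lambda_+(\hat A)$.
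\end{theoA}

\begin{theoB}
Let $\hat\mu$ be a fully supported Bernoulli measure on a full shift. Suppose that $\hat A(\hat x)$ depends only on $x_0$, that no line is invariant under all the matrices $\hat A(\hat x)$, and that $2\lambda_+(\hat A)<\alpha\log\sigma$. If $\hat A_k\to\hat A$ in the $\alpha$-H\"older topology, then $\lambda_+(\hat A_k)\to\lambda_+(\hat A)$.
\end{theoB}

\section{Non-uniform holonomy estimates}

In this section we compare the products along two orbits with the same past. This is the only place where fiber-bunching enters.

Let $\hat A_k\to\hat A$ be as in either theorem. Write $\hat A_\infty=\hat A$, and let $k$ range over $\N\cup\{\infty\}$. Let $K$ bound all the norms $\|\hat A_k(\hat x)\|$ and all the constants $H_\alpha(\hat A_k)$. Define
$$B^n_k(\hat x)=\hat A^n_k(\hat f^{-n}\hat x),\qquad S(\hat x)=\sum_{n\ge0}\rho^{\alpha n}\sup_k\|B_k^n(\hat x)\|^2.$$

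\begin{lemma}\label{holonomy}
After discarding finitely many $k\in\N$, the following hold.
\begin{enumerate}
\item[(a)] If $S(\hat x)<\infty$ and $\|\hat A_k(\hat f^{-j}\hat y)-\hat A_k(\hat f^{-j}\hat x)\|\le\gamma\rho^{\alpha j}$ for all $j\ge1$, then
$$\|B^n_k(\hat y)B^n_k(\hat x)^{-1}-\Id\|\le e^{K\gamma S(\hat x)}-1\quad\text{for all }n\ge0.$$
When $\hat y\in W^u_{loc}(\hat x)$, one may take $\gamma=Kd(\hat x,\hat y)^\alpha$.
\item[(b)] For every $x\in\Sigma$, the function $S$ is finite $\hat\mu_x$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrices $R_n=B^n_k(\hat y)B^n_k(\hat x)^{-1}$ satisfy $R_0=\Id$ and $R_{n+1}=R_n(\Id+E_n)$, where
$$E_n=B^n_k(\hat x)\big(\hat A_k(\hat f^{-n-1}\hat y)\hat A_k(\hat f^{-n-1}\hat x)^{-1}-\Id\big)B^n_k(\hat x)^{-1}.$$
Since $\|E_n\|\le K\gamma\rho^{\alpha n}\|B^n_k(\hat x)\|^2$, we get
$$\|R_n-\Id\|\le\prod_{j<n}(1+\|E_j\|)-1\le e^{K\gamma S(\hat x)}-1.$$
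The last assertion holds because $d(\hat f^{-j}\hat x,\hat f^{-j}\hat y)=\rho^jd(\hat x,\hat y)$ on local unstable sets.

(b) Choose $N$ with $\frac2N\int\log\|B^N_\infty\|\,d\hat\mu<\alpha\log\sigma$. As $B^N_k\to B^N_\infty$ uniformly, we may discard finitely many $k$ so that the functions $a_n=\sup_k\log\|B^n_k\|$ satisfy $\frac2N\int a_N\,d\hat\mu<\alpha\log\sigma$. They also satisfy $a_{n+j}\le a_n+a_j\circ\hat f^{-n}$. By Kingman's theorem, $\lim2a_n/n<\alpha\log\sigma$, and hence $S<\infty$, at $\hat\mu$-almost every point.

If $S(\hat x)<\infty$ and $\hat y\in W^u_{loc}(\hat x)$, then (a) gives $S(\hat y)\le e^{2K^2S(\hat x)}S(\hat x)$. So whether $S(w,x)$ is finite depends only on $w$, and it is finite for $\mu^s$-almost every $w$. This proves (b).
\end{proof}

\section{Measures with continuous disintegration}

We now construct invariant measures whose conditional measures are equicontinuous. On the space $\mathrm{Prob}(\PP)$ of probabilities on $\PP$ we use the distance
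$$\dist(\eta,\eta')=\sup\Big\{\Big|\int\varphi\,d\eta-\int\varphi\,d\eta'\Big|:\ |\varphi|\le1,\ \varphi\text{ is $1$-Lipschitz}\Big\},$$
which induces the weak-$*$ topology.

Let $\mathcal M$ be the space of continuous maps $x\mapsto m_x$ from $\Sigma$ to $\mathrm{Prob}(\PP)$, with the uniform distance. We identify $m\in\mathcal M$ with the probability $\int\delta_x\times m_x\,d\mu(x)$ on $\Sigma\times\PP$, which determines it. Convergence in $\mathcal M$ implies weak-$*$ convergence.

Let $A$ be a cocycle on $\Sigma$ and $m\in\mathcal M$. By \eqref{markov}, the measure $(F_A)_*m$ has the continuous disintegration given by the right-hand side of \eqref{stationary} below. Hence $m$ is $F_A$-invariant if and only if
\begin{equation}\label{stationary}
m_x=\sum_{y\in f^{-1}(x)}g(y)\,A(y)_*m_y\quad\text{for every }x\in\Sigma.
\end{equation}

\begin{prop}\label{compact}
Let $C_k\colon\Sig\to\SL$ be continuous maps with $C_k\to C_\infty$ uniformly, and let $\Pi_k(\hat x,v)=(x,C_k(\hat x)v)$. Then the measures
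$$\nu^{k,n}=(\Pi_k\circ F^n_{\hat A_k})_*(\hat\mu\times\ell),\qquad k\le\infty,\ n\ge0,$$
all belong to one compact convex set $\mathcal K\subset\mathcal M$.
\end{prop}

\begin{proof}
By the invariance of $\hat\mu$, the measure $\nu^{k,n}$ has the disintegration
$$\nu^{k,n}_x=\int\big(C_k(\hat x)B^n_k(\hat x)\big)_*\ell\ d\hat\mu_x(\hat x).$$
Fix $x$. For $y\in\Sigma$ and $w\in\Sigma^s$ with $y_0=w_0=x_0$, put $\hat x=(w,x)$, $\hat y=(w,y)$ and
$$T_{k,n}=C_k(\hat y)B^n_k(\hat y)B^n_k(\hat x)^{-1}C_k(\hat x)^{-1},\qquad\omega(w,y)=\sup_{k,n,v}\angle(T_{k,n}v,v).$$
Comparing the two integrals, we find
$$\dist(\nu^{k,n}_x,\nu^{k,n}_y)\le\int_{\{w_0=x_0\}}\Big(\omega(w,y)\psi(w,x)+|\psi(w,y)-\psi(w,x)|\Big)\,d\mu^s(w).$$
The maps $C_k$ are uniformly bounded and equicontinuous. So Lemma \ref{holonomy} shows that $\omega(w,y)\to0$ as $y\to x$, for almost every $w$. By bounded convergence, the right-hand side tends to $0$ as $y\to x$. It does not depend on $k$ or $n$, so the convex hull of the $\nu^{k,n}$ is equicontinuous at every $x$. By the Arzel\`a--Ascoli theorem, its closure $\mathcal K$ is compact.
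\end{proof}

The stable holonomies provide the right choice of $C_k$.

\begin{prop}\label{reduction}
Under the hypotheses of Theorem A, there are maps $C_k$ as in Proposition \ref{compact} and cocycles $A_k\colon\Sigma\to\SL$ such that $A_k\to A_\infty$ uniformly, $\lambda_+(A_k)=\lambda_+(\hat A_k)$ and $\nu^{k,n}=(F^n_{A_k})_*\nu^{k,0}$.
\end{prop}

\begin{proof}
For each symbol $i$ choose $w^i\in\Sigma^s$ ending in $i$, and let $p(x)=(w^{x_0},x)\in\Sig$. Writing $H^{s,\infty}=H^s$, define $C_k(\hat x)=H^{s,k}_{\hat x,p(x)}$. The holonomy relations give
\begin{align*}
C_k(\hat f\hat x)\hat A_k(\hat x)C_k(\hat x)^{-1}&=H^{s,k}_{\hat f\hat x,\,p(fx)}\,H^{s,k}_{\hat fp(x),\,\hat f\hat x}\,\hat A_k(p(x))\\
&=H^{s,k}_{\hat fp(x),\,p(fx)}\,\hat A_k(p(x)).
\end{align*}
The last expression depends only on $x$; call it $A_k(x)$. Both $C_k$ and $A_k$ are continuous and converge uniformly. A bounded conjugacy preserves $\lambda_+$. Finally, $\Pi_k\circ F_{\hat A_k}=F_{A_k}\circ\Pi_k$, which gives the formula for $\nu^{k,n}$.
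\end{proof}

For each $k\le\infty$, fix an accumulation point $m^k\in\mathcal K$ of the averages $\frac1n\sum_{j<n}\nu^{k,j}$ as $n\to\infty$. By Proposition \ref{reduction}, $m^k$ is $F_{A_k}$-invariant.

\section{Structure of discontinuity points}

Write $A=A_\infty$ and $\lambda=\lambda_+(A)$. At a discontinuity point, the measures $m^k$ will accumulate on an $F_A$-invariant measure that does not realize the exponent $\lambda$. The next proposition describes such measures. It involves only the objects with index $k=\infty$.

\begin{prop}\label{section}
Suppose that $\lambda>0$, and let $m\in\mathcal M$ be $F_A$-invariant with $\int\Phi_A\,dm<\lambda$. Then there are $b\in(0,1]$ and a continuous map $\xi\colon\Sigma\to\PP$ such that
\begin{enumerate}
\item[(a)] $m_x=b\,\delta_{\xi(x)}+(1-b)\,m^\infty_x$ for every $x$;
\item[(b)] $A(x)\xi(x)=\xi(fx)$ for every $x$, and $\int\Phi_A(x,\xi(x))\,d\mu=-\lambda$;
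\item[(c)] $m_x(\{\xi(x)\})=b$ for every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the graph of $E^s$. Since $F_A^{-1}(\Gamma)=\Gamma$ up to an $m$-null set, both $m|_\Gamma$ and $m'=m-m|_\Gamma$ are invariant. The projection of $m|_\Gamma$ to $\Sigma$ is $f$-invariant and at most $\mu$, so by ergodicity it equals $b\mu$ for some $b\in[0,1]$. In other words, $m_x(\{E^s(x)\})=b$ almost everywhere. By \eqref{integral}, \eqref{oseledets} and bounded convergence, $\int\Phi_A\,dm=(1-2b)\lambda$. Hence $b>0$.

For almost every $x$, the conditional measure $m'_x$ has total mass $1-b$ and no atom at $E^s(x)$. The probability $\nu^{\infty,0}_x$ has no atoms at all. By \eqref{angle} and \eqref{oseledets}, $\angle(A^n(x)u,A^n(x)v)\to0$ whenever $u,v\ne E^s(x)$. So, for every continuous $\varphi\colon\Sigma\times\PP\to\R$, the difference
\begin{multline*}
\int\varphi\,dm'-(1-b)\int\varphi\,d\nu^{\infty,n}\\
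=\iiint\big(\varphi(F_A^n(x,u))-\varphi(F_A^n(x,v))\big)\,dm'_x(u)\,d\nu^{\infty,0}_x(v)\,d\mu(x)
\end{multline*}
tends to $0$. Averaging over $n$ gives $m'=(1-b)m^\infty$. Therefore
$$\delta_{E^s(x)}=b^{-1}\big(m_x-(1-b)m^\infty_x\big)\quad\text{for almost every }x.$$
The right-hand side is weak-$*$ continuous in $x$, and it is a Dirac mass for a dense set of $x$. The Dirac masses form a closed set homeomorphic to $\PP$. So the right-hand side equals $\delta_{\xi(x)}$ for every $x$, with $\xi$ continuous and equal to $E^s$ almost everywhere. This proves (a). Item (b) follows from the invariance of $E^s$, from \eqref{oseledets} and from Birkhoff's theorem.

To prove (c), let $\beta(x)=m_x(\{\xi(x)\})$. Let $\chi$ be the function equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and affine on $[1,2]$. For $t>0$ put
\begin{equation}\label{bump}
h_t(x,v)=\chi\big(\angle(v,\xi(x))/t\big),\qquad\beta_t(x)=\int h_t(x,v)\,dm_x(v).
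\end{equation}
The functions $\beta_t$ are continuous and decrease to $\beta$ as $t\downarrow0$. So $\beta$ is upper semi-continuous, and attains its maximum on a non-empty closed set $Z$. By \eqref{stationary} and (b),
$$\beta(x)=\sum_{y\in f^{-1}(x)}g(y)\beta(y)\quad\text{for every }x.$$
Since $g>0$, this forces $f^{-1}(Z)\subset Z$. Thus $Z$ is dense, and $Z=\Sigma$. So $\beta$ is constant, and its value is $b$.
\end{proof}

\section{Proof of Theorem A}

Suppose that the theorem fails. By upper semi-continuity, after passing to a subsequence there is $\varepsilon>0$ such that
\begin{equation}\label{drop}
0\le\lambda_+(A_k)\le\lambda-2\varepsilon\quad\text{for every finite }k.
\end{equation}
Since $\mathcal K$ is compact, we may also assume that $m^k\to m$ in $\mathcal M$. The limit is $F_A$-invariant, and $\int\Phi_A\,dm\le\lambda-2\varepsilon$ by \eqref{integral}. Let $b>0$ and $\xi$ be given by Proposition \ref{section}. Define
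$$U_t(x)=\{v\in\PP:\angle(v,\xi(x))<t\},\qquad\phi(x)=\log\|A(x)^{-1}\xi(fx)\|.$$
Then $\phi(x)=-\Phi_A(x,\xi(x))$, so $\int\phi\,d\mu=\lambda$. By Birkhoff's theorem for $\hat f^{-1}$,
\begin{equation}\label{birkhoff}
\phi_n(\hat x):=\sum_{j=1}^n\big(\phi(x^{(j)})-\varepsilon\big)\quad\text{satisfies}\quad\frac{\phi_n}{n}\to\lambda-\varepsilon>0\quad\hat\mu\text{-a.e.}
\end{equation}

\subsection*{Step 1: choice of constants}
Let $L=1+\sup_{k,x}\|A_k(x)\|^2$. We choose $r$, $\delta$ and $k$, in this order.

The continuous functions $\beta_t$ of \eqref{bump} decrease to the constant $b$. By Dini's theorem they do so uniformly. Fix $r\in(0,1)$ so small that, for every $y\in\Sigma$,
$$\beta_{Lr}(y)\le b+b/4\qquad\text{and}\qquad\log\|A(y)^{-1}v\|\ge\phi(y)-\varepsilon/2\ \text{ for all }v\in U_r(fy).$$

By \eqref{birkhoff}, $\inf_n\phi_n>-\infty$ almost everywhere. Fix $\delta\in(0,r)$ so small that the set
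$$G=\{\hat x:\ 2\delta e^{-2\phi_n(\hat x)}\le r/2\text{ for all }n\ge1\}$$
has measure $\hat\mu(G)\ge1-b/4$.

Finally, fix a finite $k$ so large that, for every $y\in\Sigma$,
\begin{enumerate}
\item[(i)] $\log\|A_k(y)^{-1}v\|\ge\phi(y)-\varepsilon$ for all $v\in U_r(fy)$;
\item[(ii)] $A_k(y)^{-1}U_r(fy)\subset U_{Lr}(y)$;
\item[(iii)] $m^k_y(U_\delta(y))>3b/4$;
\item[(iv)] $m^k_y\big(U_{Lr}(y)\setminus U_{r/2}(y)\big)\le b/2$.
\end{enumerate}
Item (i) holds for large $k$ because $A_k\to A$ uniformly. So does (ii), since $A_k(y)^{-1}$ is $(L-1)$-Lipschitz on $\PP$ and $A_k(y)^{-1}\xi(fy)\to\xi(y)$ uniformly. For the other two, note that $h_t(y,\cdot)$ is $1/t$-Lipschitz, so $\int h_t(y,\cdot)\,dm^k_y\to\beta_t(y)$ uniformly in $y$ for each $t$. The indicator function of the set in (iii) is at least $h_{\delta/2}$, and $\beta_{\delta/2}\ge b$. That of the set in (iv) is at most $h_{Lr}-h_{r/4}$, and $\beta_{Lr}-\beta_{r/4}\le b/4$.

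\subsection*{Step 2: the martingale}
For $\hat x\in\Sig$ define arcs $I_n\subset\PP$ and numbers $M_n\in[0,1]$ by
$$I_0=U_\delta(x),\qquad I_{n+1}=A_k(x^{(n+1)})^{-1}I_n,\qquad M_n=m^k_{x^{(n)}}(I_n).$$
Thus $I_n=A_k^n(x^{(n)})^{-1}I_0$, and both $I_n$ and $M_n$ are functions of $x^{(n)}$. By \eqref{markov} and \eqref{stationary},
$$\mathbb E_{\hat\mu}[M_{n+1}\mid\mathcal F_n]=\sum_{y\in f^{-1}(x^{(n)})}g(y)\,m^k_y\big(A_k(y)^{-1}I_n\big)=m^k_{x^{(n)}}(I_n)=M_n.$$
So $(M_n)$ is a bounded martingale. Consider the stopping time
$$\tau=\inf\{n\ge0:\ I_n\not\subset U_r(x^{(n)})\}.$$
Since $\delta<r$, we have $\tau\ge1$.

\subsection*{Step 3: the arc leaves}
Applying (i) at $y=x^{(1)},\dots,x^{(n)}$, we obtain
\begin{equation}\label{growth}
\log\|A_k^n(x^{(n)})^{-1}v\|\ge\phi_n(\hat x)\quad\text{for all }v\in I_0\text{ and all finite }n\le\tau.
\end{equation}
By \eqref{birkhoff}, at almost every point of $\{\tau=\infty\}$ this gives
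$$\liminf_n\frac1n\log\|A^n_k(x^{(n)})\|\ge\lambda-\varepsilon.$$
But by \eqref{exponent} and \eqref{drop}, the limit equals $\lambda_+(A_k)\le\lambda-2\varepsilon$ almost everywhere. Hence $\tau<\infty$ almost everywhere.

\subsection*{Step 4: the mass at the exit time}
Let $\hat x\in G$ be a point with $\tau<\infty$. By \eqref{angle} and \eqref{growth}, the map $A^\tau_k(x^{(\tau)})^{-1}$ has derivative at most $e^{-2\phi_\tau}$ on $I_0$. So the arc $I_\tau$ has length at most $2\delta e^{-2\phi_\tau}\le r/2$. It contains a point outside $U_r(x^{(\tau)})$, and therefore it is disjoint from $U_{r/2}(x^{(\tau)})$. On the other hand, $I_{\tau-1}\subset U_r(x^{(\tau-1)})$, so $I_\tau\subset U_{Lr}(x^{(\tau)})$ by (ii). Now (iv) gives $M_\tau\le b/2$.

The optional stopping theorem states that $\int M_\tau\,d\hat\mu=\int M_0\,d\hat\mu$ for a bounded martingale and an almost surely finite stopping time. Together with (iii), it yields
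$$\frac{3b}4<\int M_0\,d\hat\mu=\int M_\tau\,d\hat\mu\le\frac b2+\hat\mu(\Sig\setminus G)\le\frac{3b}4.$$
This contradiction proves Theorem A. \qed

\section{Proof of Theorem B}

Here $\hat A=A\circ P^u$, and the identity is a uniform stable holonomy for $\hat A$. Apply Proposition \ref{compact} with $C_k=\Id$ for all $k$. For $k=\infty$ this is the choice made in Proposition \ref{reduction}, so $m^\infty$ is defined as before and Proposition \ref{section} holds for $A$.

Suppose that $\lambda_+(\hat A_k)\le\lambda-2\varepsilon$ along a subsequence, for some $\varepsilon>0$. For finite $k$, let $\hat m^k$ be a weak-$*$ accumulation point of $\frac1n\sum_{j<n}(F^j_{\hat A_k})_*(\hat\mu\times\ell)$. It is $F_{\hat A_k}$-invariant. Its projection $m^k$ to $\Sigma\times\PP$ is a limit, in the compact set $\mathcal K$, of averages of the measures $\nu^{k,j}$. Along a further subsequence, $\hat m^k$ converges to an $F_{\hat A}$-invariant measure, and $m^k$ converges in $\mathcal M$ to its projection $m$. Then $m$ is $F_A$-invariant, and $\int\Phi_A\,dm<\lambda$ by \eqref{integral}. Let $b$ and $\xi$ be given by Proposition \ref{section}.

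Take any $x,y\in\Sigma$. To $\hat x\in(P^u)^{-1}(x)$ associate the point $\hat y\in(P^u)^{-1}(y)$ with the same negative coordinates. As $\hat\mu$ is Bernoulli, this map sends $\hat\mu_x$ to $\hat\mu_y$. For $j\ge1$ we have $\hat A(\hat f^{-j}\hat x)=\hat A(\hat f^{-j}\hat y)$ and $d(\hat f^{-j}\hat x,\hat f^{-j}\hat y)\le\rho^j$. So Lemma \ref{holonomy} applies, for $\hat\mu_x$-almost every $\hat x$, with $\gamma=H_\alpha(\hat A_k-\hat A)$. It follows that
$$\sup_n\dist(\nu^{k,n}_x,\nu^{k,n}_y)\le\int\sup_{n,v}\angle\big(B^n_k(\hat y)B^n_k(\hat x)^{-1}v,\,v\big)\,d\hat\mu_x(\hat x)$$
vanishes for $k=\infty$ and tends to $0$ as $k\to\infty$. Hence $m^\infty_x=m^\infty_y$ and $m_x=m_y$. By Proposition \ref{section}(a), $\xi$ is constant. By Proposition \ref{section}(b), its value is a line invariant under all the matrices $\hat A(\hat x)$, contrary to the hypothesis. Together with upper semi-continuity, this proves Theorem B. \qed

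\end{document}
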